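\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\forb}{\mathrm{Forb}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\arr}{\mapsto_c}

\title{Edit distance can be transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is a graph $H$ for which the asymptotic maximum edit distance from $\forb(H)$, the class of graphs with no induced copy of $H$, is a transcendental number. The edge density at which the maximum occurs is also transcendental. It follows that no finite set of colored regularity graphs determines this edit distance. In particular, their order cannot be bounded by any function of $H$, which answers a question of Balogh and Martin.

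The proof encodes a spectral extremal problem for graphs of bounded degree in a single forbidden induced subgraph. We then construct such a problem whose solution is governed by a Mahler functional equation.

We also show that every sufficiently small positive real number is the maximum edit distance from some hereditary property.
\end{abstract}

\section{Introduction}
Graphs are simple, and they are finite unless we say otherwise. We write $|G|$ for the order of $G$ and $\lambda(G)$ for the largest eigenvalue of its adjacency matrix $A_G$. A \textbf{coclique} is an independent set, and a \textbf{cluster graph} is a disjoint union of cliques.

\subsection{Background}
Let $\HH$ be a hereditary property that contains graphs of every order. The \textbf{edit distance} $\dist(G,\HH)$ is the least number of edge additions and deletions that turn $G$ into a member of $\HH$. Put
$$ d^*(\HH)=\lim_{n\to\infty}\ \max_{|G|=n}\dist(G,\HH)\Big/\binom n2 . $$
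The study of this quantity was begun by Axenovich, K\'ezdy and Martin~\cite{AKM} and by Alon and Stav~\cite{AS}. The latter proved that the maximum is asymptotically attained by a random graph $G(n,p^*)$, for some $p^*=p^*(\HH)$.

If $\HH$ is closed under taking subgraphs and omits some graph, then $d^*(\HH)$ is the reciprocal of an integer, by the Erd\H os--Stone--Simonovits theorem. A basic problem of the subject is to find what replaces this formula when induced subgraphs are forbidden.

\subsection{Previous results}
Balogh and Martin~\cite{BM} expressed $d^*(\HH)$ as $\max_p\inf_K g_K(p)$, where $K$ ranges over an infinite family of finite structures called colored regularity graphs (CRGs). Their method is to find one or two CRGs that already give the right maximum. In this way they obtained, for instance, $d^*(\forb(K_{3,3}))=3-2\sqrt2$. They asked whether it is enough to consider CRGs whose order is bounded by a function of the forbidden graph $H$. Many values have since been computed; see the survey~\cite{Survey} and the recent paper~\cite{KM}. To our knowledge, all of them are algebraic.

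There was good evidence for a finite theory. Marchant and Thomason~\cite{MT} proved that the infimum is attained for each fixed $p$. Martin and Riasanovsky~\cite{MR} proved that finitely many CRGs suffice on an interval around $p=1/2$. In the other direction, Cox, Martin and McGinnis~\cite{CMM} found a property, defined by infinitely many forbidden graphs, that needs infinitely many CRGs near $p=1/4$. They also showed that $\forb(K_{3,3})$ needs infinitely many near $p=0$, which does not affect its $d^*$. The connection between CRGs and eigenvalues that we use appears in~\cite{MR}, and our starting point is the use in~\cite{CMM} of CRGs whose gray edges form long paths.

For hypergraph Tur\'an densities, such finiteness statements are known to fail. Pikhurko~\cite{P} showed that there are uncountably many densities. Recently, Li, Liu and Liu found finite families with transcendental density; see the account in~\cite{LL}. These results concern edges of size at least three, and we do not use them.

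\subsection{Colored regularity graphs}
A \textbf{CRG} is a complete graph whose vertices are white or black and whose edges are white, gray or black. We write $H\arr K$ if there is a map $V(H)\to V(K)$ that sends each edge to a black vertex or to a black or gray edge, and sends each nonedge to a white vertex or to a white or gray edge. Let $\K(\HH)$ be the set of CRGs $K$ such that $H\arr K$ implies $H\in\HH$. Thus $\K(\forb(H))=\{K:H\not\arr K\}$.

The matrix $M_K(p)$ is indexed by $V(K)$. Its entries are $p$ at white vertices and edges, $1-p$ at black vertices and edges, and $0$ at gray edges. Define
$$ g_K(p)=\min\{x^TM_K(p)x:\ x\ge0,\ \textstyle\sum_v x_v=1\},\qquad
\ed_\HH(p)=\displaystyle\inf_{K\in\K(\HH)}g_K(p). $$

\begin{theorem}[\cite{BM}]\label{thm:BM}
The function $\ed_\HH$ is continuous and concave on $[0,1]$, and its maximum is $d^*(\HH)$. For $0<p<1$, with high probability, $\dist(G(n,p),\HH)=\ed_\HH(p)\binom n2+o(n^2)$.
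\end{theorem}

We write $p^*(\HH)$ for the point at which $\ed_\HH$ is largest. It is unique in all of our examples.

\section{Results}
\subsection{One forbidden graph}
\begin{theorem}\label{thm:main}
There are infinitely many graphs $H$ for which both $d^*(\forb(H))$ and $p^*(\forb(H))$ are transcendental.
\end{theorem}

\begin{corollary}\label{cor:finite}
For such a graph $H$ and every finite nonempty $\K'\subseteq\K(\forb(H))$,
$$ \max_{p\in[0,1]}\min_{K\in\K'}g_K(p)>d^*(\forb(H)). $$
\end{corollary}

Indeed, the left side is at least the right side. It is also defined by a first-order formula over the reals with rational coefficients, so it is algebraic by the Tarski--Seidenberg theorem. Hence there is no function of $H$ that bounds the order of the CRGs needed to compute $d^*(\forb(H))$.

\subsection{A transfer from spectral problems}
\begin{definition}
A class $\CC$ of graphs is \textbf{local} if its members have bounded maximum degree and it is defined by finitely many forbidden subgraphs, each with at least one edge. These subgraphs need not be induced or connected. Put $\lambda(\CC)=\sup_{G\in\CC}\lambda(G)$.

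The class is \textbf{concentrated} if there is a finite or countable graph $\Gamma$, with all finite subgraphs in $\CC$, and a positive summable vector $\psi$ such that $A_\Gamma\psi=\lambda(\CC)\psi$.
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $\CC$ be a concentrated local class with $\lambda=\lambda(\CC)>0$, and put $p_0=1/(\lambda+2)$. For infinitely many positive integers $a$, with $b=\lfloor a(\lambda+1)^2\rfloor$, there is a graph $H$ such that
$$ p^*(\forb(H))=p_0\qquad\text{and}\qquad d^*(\forb(H))=\left(\frac a{p_0}+\frac b{1-p_0}\right)^{-1}. $$
\end{theorem}

\begin{theorem}\label{thm:tower}
There is a concentrated local class $\CC$ for which $\lambda(\CC)$ is transcendental.
\end{theorem}

Theorem~\ref{thm:main} follows at once, because the values of $p^*$ and $d^*$ above are nonconstant rational functions of $\lambda$ with rational coefficients.

\subsection{Arbitrary hereditary properties}
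\begin{theorem}\label{thm:interval}
Every real number in $(0,10^{-7}]$ equals $d^*(\HH)$ for some hereditary property $\HH$.
\end{theorem}

\section{Basic tools}
\subsection{Cores}
Let $K(a,b)$ be the CRG with $a$ white vertices, $b$ black vertices and only gray edges. For a graph $G$, let $B(G)$ be the CRG on $V(G)$ in which all vertices are black, the edges of $G$ are gray and the other pairs are white. Let $K\oplus L$ be the disjoint union of $K$ and $L$ with all edges between them gray. Then $1/g_{K\oplus L}=1/g_K+1/g_L$ on $(0,1)$; see~\cite{Sym}. For a probability vector $x$,
\begin{equation}\label{eq:BG}
x^TM_{B(G)}(p)x=p+(1-2p)\|x\|_2^2-p\,x^TA_Gx .
\end{equation}

Given $\lambda\geq1$, we always write
$$ p_0=\frac1{\lambda+2},\qquad \mu=\lambda+1=\frac{1-p_0}{p_0},\qquad \val(K)=\frac{1-p_0}{g_K(p_0)}. $$
The empty CRG has value $0$. The value is additive under $\oplus$, and $\val(K(a,b))=a\mu+b$. By~\eqref{eq:BG}, $\val(B(G))\le\mu$ whenever $\lambda(G)\le\lambda$. Making edges gray cannot decrease the value. Therefore
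\begin{equation}\label{eq:sub}
\val(B(G))\le |S|+\mu\qquad\text{if }S\subseteq V(G)\text{ and }\lambda(G-S)\le\lambda .
\end{equation}

Every CRG contains a minimal sub-CRG of the same value, called a \textbf{core}. Since $p_0<1/2$, a core has the form $K(a',0)\oplus B(G)$, by~\cite[Lemma 3.23]{MT}. Its optimal vector $x$ is positive and satisfies $M_K(p_0)x=g_K(p_0)\mathbf 1$; see~\cite{Sym}. Rescaling $x$ gives positive weights $y$ on $V(G)$ with
\begin{equation}\label{eq:core}
y_v+\frac1\mu\,y(N_W(v))=1\quad\text{for all }v,\qquad y(V(G))=\val(B(G)).
\end{equation}
Here $N_W(v)$ is the set of vertices joined to $v$ by a white edge, and $y(S)=\sum_{v\in S}y_v$.

\subsection{Locating the maximum}
\begin{lemma}\label{lem:corner}
Let $\Gamma$ have bounded degree and a positive summable eigenvector $\psi$ with eigenvalue $\lambda\ge1$. Put $\kappa=\|\psi\|_2^2/\|\psi\|_1^2$. Let $a,b,k$ be positive integers with
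\begin{equation}\label{eq:window}
0\le a\mu^2-b<\kappa(\lambda+2)\mu^2 .
\end{equation}
Suppose that $\K(\HH)$ contains the $\oplus$-sum of $k$ copies of $K(a-1,b)\oplus B(G)$ whenever $G$ is edgeless or is a finite subgraph of $\Gamma$. Suppose also that $\ed_\HH(p_0)\ge d$, where $d=(1-p_0)/(k(a\mu+b))$. Then $p^*(\HH)=p_0$ and $d^*(\HH)=d$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:BG} first to large edgeless graphs with uniform weights. Then apply it to finite induced subgraphs that exhaust $\Gamma$, with weights proportional to $\psi$. The right side tends to $p$ in the first case and to $\ell(p)=p-\kappa(\lambda+2)(p-p_0)$ in the second. So, near $p_0$, the function $1/(k\,\ed_\HH(p))$ is at least each of
$$ F_1(p)=\frac ap+\frac b{1-p}\qquad\text{and}\qquad F_2(p)=\frac{a-1}p+\frac b{1-p}+\frac1{\ell(p)} . $$
Both equal $1/(kd)$ at $p_0$, so $\ed_\HH(p_0)=d$. Moreover,
$$ (1-p_0)^2F_1'(p_0)=b-a\mu^2\le0,\qquad (1-p_0)^2F_2'(p_0)=b-a\mu^2+\kappa(\lambda+2)\mu^2>0 . $$
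As $F_1$ is strictly convex, $p_0$ is a strict local maximum of $\ed_\HH$. By concavity, it is the unique global maximum.
\end{proof}

\subsection{Two quoted theorems}
The first is a weak form of a theorem of Dellamonica, Kohayakawa, R\"odl and Ruci\'nski.

\begin{theorem}[\cite{DKRR}]\label{thm:univ}
For fixed $D\ge3$, with high probability $G(n,n^{-1/(2D)})$ contains every $n$-vertex graph of maximum degree at most $D$.
\end{theorem}

The second combines Mahler's transcendence theorem with Keiji Nishioka's theorem that algebraic solutions of such equations are rational.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{N}}]\label{thm:mahler}
Let $\mathbb F$ be a number field. Let $f\in\mathbb F[[w]]$ have radius of convergence $R>0$ and satisfy
$$ f(w^2)=\frac{a_0(w)+a_1(w)f(w)}{b_0(w)+b_1(w)f(w)},\qquad a_i,b_i\in\mathbb F[w]. $$
Suppose that $f$ is not a rational function. If $\alpha$ is algebraic, $0<|\alpha|<\min\{1,R\}$, and $a_0b_1-a_1b_0$ is nonzero at $\alpha^{2^k}$ for all $k\ge0$, then $f(\alpha)$ is transcendental.
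\end{theorem}

\section{Proof of Theorem~\ref{thm:transfer}}
Let $\Delta$ bound the degrees in $\CC$. Note that $\lambda\ge1$ and that $\CC$ contains all edgeless graphs. Let $a$ be large, and put $b=\lfloor a\mu^2\rfloor$ and $N=a+b$. All constants in this section depend only on $\CC$. The proof has four steps.
\begin{enumerate}
\item[A.] Find $O(\log N)$ CRGs, called templates, such that every core of value greater than $a\mu+b$ contains one.
\item[B.] Construct a random graph $H$ that maps to every template.
\item[C.] Show that $H\not\arr K(a-1,b)\oplus B(G)$ for all $G\in\CC$.
\item[D.] Apply Lemma~\ref{lem:corner}.
\end{enumerate}

\subsubsection*{A: The templates.}
For CRGs $T$ and $K$ without black edges, write $T\preceq K$ if some injection $V(T)\to V(K)$ preserves the colors of vertices and sends gray edges to gray edges. Then $H\arr T$ implies $H\arr K$.

Let $\CC^{+k}$ be the class of graphs that can be put into $\CC$ by deleting at most $k$ vertices. Consider a set of vertices in a CRG of the form $K(\alpha,0)\oplus B(F)$. Suppose that $\alpha'$ of them are white and that the black ones induce $F'\subseteq F$. Call the set \textbf{feasible} if
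$$ \alpha'\le a\ \text{ and }\ |F'|\le b,\qquad\text{or}\qquad \alpha'\le a-1\ \text{ and }\ F'\in\CC^{+b}. $$

\begin{lemma}\label{lem:templates}
There are constants $C,h\geq1$ and $\eta>0$ such that, for large $a$, there are CRGs $T_1,\dots,T_Q$ of the form $K(\alpha,0)\oplus B(F)$, with $Q\le C\log N$, that satisfy the following.
\begin{itemize}
\item[(T1)] We have $N/C\le|T_i|\le CN$ and $|N_W(v)|+1\le N^{1-\eta}$ for all $v\in V(T_i)$. The white edges on any set of at most $N^\eta$ vertices form an $h$-degenerate graph.
\item[(T2)] If $K$ is a core with $\val(K)>a\mu+b$, then $T_i\preceq K$ for some $i$.
\item[(T3)] If a feasible subset of $T_i$ omits exactly $m$ vertices, then $m\ge1$ and $N-|T_i|\le Cm$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D=\lceil2\mu\rceil$, $\eta=1/(3D)$ and $h_0=24D$. For each integer $\beta\in[b/3,N]$, choose a typical outcome $W_\beta$ of $G(\beta,\beta^{-1/(2D)})$. It is universal as in Theorem~\ref{thm:univ}, and its degrees are less than $N^{1-\eta}-1$. For $k\le N^\eta$, the expected number of $k$-sets that span at least $h_0k/2$ edges is at most $(O(1/N))^k$. So we may assume that every set of at most $N^\eta$ vertices induces an $h_0$-degenerate graph. Define
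$$ T(\alpha,\beta)=K(\alpha,0)\oplus B(\overline{W_\beta}),\qquad J=2(h_0+1)(\Delta+1). $$
With a constant $M$ to be chosen below, the templates are:
\begin{itemize}
\item[(a)] $T(a,b+1)$;
\item[(b)] $T(a+j,\,b-\lceil2\mu j\rceil)$ for $j=1,2,4,\dots$ with $j\le b/(4\mu)$, and $K(a+\lceil b/(4\mu)\rceil,0)$;
\item[(c)] $T(\max\{a-2j,0\},\,b+j)$ for $j=J,2J,4J,\dots$ with $j\le a$;
\item[(d)] $K(a-J,0)\oplus B(F)$ for each $F\notin\CC^{+b}$ such that $b-M\le|F|\le b+M$ and $\overline F$ has at most $M$ nonisolated vertices.
\end{itemize}
There are $O(1)$ isomorphism types in (d). Thus $Q=O(\log N)$, and (T1) holds with $h=\max\{h_0,M\}$.

\medskip\noindent\textit{Proof of (T3).}
In (a) and (d), the whole vertex set is not feasible, and $N-|T_i|=O(1)$. A template in (b) with $a+j$ white vertices has $m\ge j$ and $N-|T_i|\le4\mu j$.

For (c), note that $W_\beta$ has no clique of order $h_0+2$. A subset of its vertices with gray degrees at most $\Delta$ therefore has at most $(h_0+1)(\Delta+1)=J/2$ elements. So a feasible set has at most $b+J/2$ black vertices. Hence $m\ge j/2$, while $N-|T_i|\le j$.

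\medskip\noindent\textit{Proof of (T2).}
Let $K=K(a',0)\oplus L$, where $L=B(G)$, and let $y$ be as in~\eqref{eq:core}. By assumption, $\val(L)>b+(a-a')\mu$.

Choose $U\subseteq V(G)$ to maximize $D|U|$ minus the number of white edges in $U$. Each vertex of $U$ has at most $D$ white neighbors in $U$, and each other vertex has at least $D$. Thus
$$ D\,y(V(G)\setminus U)\le\sum_{u\in U}y(N_W(u))=\mu\sum_{u\in U}(1-y_u), $$
and so
\begin{equation}\label{eq:U}
|U|\ge\val(L)+\tfrac12\sum_{u\in U}(1-y_u)\ge\val(L).
\end{equation}
By universality, $T(\alpha,\beta)\preceq K$ whenever $\alpha\le a'$ and $\beta\le|U|$. This settles all but one case:
\begin{itemize}
\item If $a'=a$, use (a).
\item If $a'\ge a+b/(4\mu)$, use the last template in (b). For other $a'>a$, use (b) with $j\le a'-a<2j$.
\item If $a'\le a-J$, use (c) with $j\le a-a'<2j$.
\item If $a-J<a'<a$ and $|U|\ge b+J$, use (c) with $j=J$.
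\end{itemize}

It remains to treat the case $a-J<a'<a$ and $|U|<b+J$. Here $\val(L)>b+\mu$, so $G\notin\CC^{+b}$ by~\eqref{eq:sub}. Let $Y=\{u\in U:y_u>\mu/(\mu+1)\}$. By~\eqref{eq:core}, $Y$ spans no white edge, and every vertex has at most $D$ white neighbors in $Y$. By~\eqref{eq:U}, $|U\setminus Y|\le J'$, where $J'=\lceil2(\mu+1)J\rceil$. So $b-J'\le|Y|<b+J$.

It suffices to find $X\subseteq V(G)\setminus Y$, of size bounded independently of $M$, with $G[Y\cup X]\notin\CC^{+b}$. At most $(D+1)|X|$ vertices of $Y\cup X$ meet a white edge inside this set, so it gives a template of type (d) once $M$ is large enough.

If $|V(G)\setminus Y|\le J'+\Delta+2$, take $X=V(G)\setminus Y$. Otherwise, choose $X_0\subseteq V(G)\setminus Y$ of size $J'+\Delta+2$. Let $Y_1$ consist of the vertices of $Y$ with no white neighbor in $X_0$. Deleting at most $b$ vertices from $G[Y\cup X_0]$ leaves at least $\Delta+2$ vertices. Each vertex of $Y_1$ is adjacent to all others in this graph, so a deletion that results in a member of $\CC$ must remove all of $Y_1$. Put $k=b-|Y_1|\le J'+D|X_0|$. If $k<0$, take $X=X_0$. Otherwise, $G-Y_1\notin\CC^{+k}$.

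We now use the standard bounded search argument: every graph outside $\CC^{+k}$ has a subgraph outside $\CC^{+k}$ whose order is bounded in terms of $k$ and $\CC$. For $k=0$, take a forbidden subgraph. For $k>0$, take a forbidden subgraph together with, for each of its vertices $v$, a witness that deleting $v$ leaves a graph outside $\CC^{+(k-1)}$. If $Z$ is the vertex set of such a subgraph of $G-Y_1$, then $X=X_0\cup(Z\setminus Y)$ is as required.
\end{proof}

\subsubsection*{B: The graph $H$.}
Put
$$ s=\lceil N^{\eta/2}\rceil,\qquad n=Ns,\qquad t_0=\lceil\log^4N\rceil,\qquad t=8Q(h+1)t_0 . $$
Give each $v\in[n]$ independent uniform labels $\varphi_i(v)\in V(T_i)$, for $i\le Q$. The fibers of $\varphi_i$ are the \textbf{classes} of $T_i$, and each has the color of its label. Two classes are \textbf{linked} if they belong to the same template and their labels span a white edge. Linked classes are black.

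A template \textbf{prescribes} a pair of vertices if they lie in one of its classes or in two of its linked classes. A pair is a \textbf{conflict} if it lies in a class of one template and is prescribed by another. Discard each $v$ that is in conflict with some $u<v$.

The remaining vertices form $V(H)$, and we restrict the classes to them. A pair in a black class is an edge, and every other prescribed pair is a nonedge. Each pair that is not prescribed is \textbf{free}, and is an edge independently with probability $1/2$. Since no conflicts remain, $\varphi_i$ shows that $H\arr T_i$.

Put $R=(h+1)(\Delta+1)$, $C'=C+1+2R$ and $\varepsilon=1/(48C^3C')$.

\begin{lemma}\label{lem:random}
With high probability, the following hold.
\begin{itemize}
\item[(P1)] Every class has between $s/(2C)$ and $2Cs$ vertices. Two classes share at most one vertex.
\item[(P2)] A family of at most $2N$ classes that omits more than $\varepsilon N$ classes of every template leaves $\Omega(n)$ vertices of $H$ uncovered.
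\item[(P3)] Take $m\le\varepsilon N$ classes of one template and at most $C'm$ classes of other templates. At most $ms/(8C)$ vertices are covered by both families.
\item[(P4)] Between disjoint $t_0$-subsets of two distinct classes that are not linked, $H$ has density in $(1/3,2/3)$.
\item[(P5)] A set that induces a cluster graph and has at most $t_0$ vertices in each class has fewer than $t$ vertices.
\item[(P6)] A clique or coclique that contains more than $3/4$ of a class is contained in that class.
\end{itemize}
\end{lemma}

\begin{proof}
(P1) Two vertices that share two classes are in conflict, which gives the last assertion. The upper bound follows from Chernoff's inequality.

For the lower bound, reveal the labels in the order of the vertices. Suppose that no class yet has more than $2Cs$ vertices, and condition on one label $\varphi_i(v)$. For $k\ne l$, consider the expected number of $u<v$ such that $\varphi_k(u)=\varphi_k(v)$ and $T_l$ prescribes $uv$. In the cases $k=i$, $l=i$ and $i\notin\{k,l\}$, it is at most
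$$ 2Cs\cdot CN^{-\eta},\qquad 2CsN^{1-\eta}\cdot C/N,\qquad n\cdot(C/N)\cdot CN^{-\eta}, $$
respectively. So $v$ is discarded with conditional probability $O(Q^2sN^{-\eta})=o(1)$. Comparison with binomial variables gives the lower bound, and also shows that only $o(n)$ vertices are discarded.

(P2) Let the family contain a fraction $\xi_i$ of the classes of $T_i$. Then $\sum\xi_i\le2C$ and $1-\xi_i\ge\varepsilon/C$. A vertex of $[n]$ is uncovered with probability $\prod(1-\xi_i)\ge e^{-2C^2/\varepsilon}$. The failure probability $e^{-\Omega(n)}$ permits a union bound over the at most $2^{CQN}$ families.

(P3) Before discarding, the count is binomial with mean at most $n(Cm/N)(CC'm/N)\le ms/(48C)$. It exceeds $ms/(8C)$ with probability at most $2^{-ms/(8C)}$. There are only $N^{O(m)}$ choices of the families.

Next, let $A$ be a class of $T_i$, let $k\ne i$ and let $w\in V(T_k)$. The number of $u\in A$ with $\varphi_k(u)\in N_W(w)\cup\{w\}$ is dominated by a binomial variable of mean $o(1)$. So with high probability all these numbers are at most $\log^2N$, and then
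\begin{itemize}
\item[($*$)] for each vertex $v$ and each class $A$ of $T_i$, templates other than $T_i$ prescribe at most $Q\log^2N=o(t_0)$ pairs between $v$ and $A$.
\end{itemize}
Fix labels with all these properties, and now expose the free pairs.

(P4) Applying ($*$) to both classes shows that all but $o(t_0^2)$ of the pairs between the two sets are free. The failure probability is $e^{-\Omega(t_0^2)}$, and there are at most $n^{2t_0}$ choices of the sets.

(P5) Consider a $t$-set with at most $t_0$ vertices in each class. By degeneracy, each template prescribes at most $(h+1)t_0t$ of its pairs. So at least $t^2/4$ pairs are free, and the set induces a cluster graph with probability at most $t^t2^{-t^2/4}$. Sum over the at most $n^t$ sets.

(P6) Let $A$ be a class and $v\notin A$. If $v$ lies in a class linked to $A$, then $A$ is a clique and $v$ has no neighbor in it. Otherwise, by ($*$) and Chernoff's inequality, $v$ is adjacent to between $1/3$ and $2/3$ of $A$. In neither case can $v$ form a clique or coclique with more than $3/4$ of $A$.
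\end{proof}

Fix a graph $H$ with these properties.

\subsubsection*{C: The CRGs to which $H$ does not map.}
Suppose that $\varphi$ shows $H\arr K(a-1,b)\oplus B(G)$, where $G\in\CC$. Properly color $G$ with $\Delta+1$ colors, and divide $V(H)$ into parts as follows. The $N-1$ \textbf{outer parts} are the preimages of the vertices of $K(a-1,b)$, and each is a clique or coclique. The $\Delta+1$ \textbf{inner parts} are the preimages of the color classes of $G$, and each induces a cluster graph.

A class is \textbf{heavy} in a part if they share more than $t_0$ vertices. Consider two disjoint $t_0$-sets in a cluster graph, each a clique or coclique. The density between them is either $1$ or at most $1/t_0$. By (P4), two classes that are heavy in the same part must therefore be linked. So an outer part has at most one heavy class, and an inner part has at most $h+1$. By (P5), each part has fewer than $t$ vertices outside its heavy classes. In particular, each part has $O(s)$ vertices.

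At most $N-1+R$ classes are heavy in some part, and they cover all but $(N+\Delta)t=o(n)$ vertices. By (P2), there is a template $T$ with only $m\le\varepsilon N$ classes that are heavy in no part. Call these $m$ classes \textbf{light}.

\medskip\noindent\textit{The heavy classes of $T$ form a feasible set.}
For each of them, select $t_0$ of its vertices in a part where it is heavy. For a black class, the selected vertices form a clique, so they map to a single black vertex. Two black classes give distinct vertices, since there is a nonedge between the selected sets. If the classes are not linked, then by (P4) there is also an edge between the sets, so the two images span a gray edge. Hence the gray graph $F'$ on the heavy black classes is in $\CC^{+b}$.

At most $a-1$ white classes are heavy in outer parts. Suppose that the selected set of a white class lies in an inner part. Its vertices have distinct images in $G$, so any vertex mapped to $G$ has at most $\Delta+1$ neighbors in this set. By (P4), no other class of $T$ is heavy in an inner part. In this case at most $a$ white classes and at most $b$ black classes of $T$ are heavy. In either case the set is feasible, and (T3) gives
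$$ m\ge1\qquad\text{and}\qquad N-|T|\le Cm . $$

\medskip\noindent\textit{The light classes cannot be covered.}
For each class of $T$ that is heavy in an outer part, choose one such part as its \textbf{home}. There are at least $|T|-m-R$ homes. Thus at most $(C+1)m+R$ outer parts are not homes. Call these, and the inner parts, \textbf{spare}. The $O(m)$ spare parts have $O(ms)$ vertices and at most $C'm$ heavy classes in all.

Call a home \textbf{full} if it contains more than $3/4$ of its class. By (P6), it then contains nothing else. Suppose that $m'$ homes are not full. Each of their classes has at least $s/(8C)$ vertices outside its home. Such vertices lie in spare parts or in other homes that are not full, and each of the latter contains fewer than $t$ of them. So $m's/(8C)\le O(ms)+m't$. As $t=o(s)$, we get $m'=O(m)$.

The light classes contain at least $ms/(2C)$ vertices. At most $m't$ of these lie in homes. Of the rest, all but $O(mt)$ lie in heavy classes of spare parts, and those classes belong to templates other than $T$. By (P3),
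$$ \frac{ms}{2C}\le\frac{ms}{8C}+O(mt), $$
which is false for large $N$.

\subsubsection*{D: The edit distance.}
By (T2) and step B, $H$ maps to every CRG of value greater than $a\mu+b$. Hence $\ed_{\forb(H)}(p_0)\ge(1-p_0)/(a\mu+b)$. Step C supplies the CRGs required by Lemma~\ref{lem:corner}, with $k=1$. Finally, for any $\delta>0$ there are infinitely many $a$ for which $a\mu^2$ has fractional part less than $\delta$. So~\eqref{eq:window} holds for infinitely many $a$, and Theorem~\ref{thm:transfer} follows. \qed

\section{Two families of infinite graphs}
\subsection{The tower: proof of Theorem~\ref{thm:tower}}
We build an infinite graph whose layers count up to a power of two and then double in size. The counting is enforced by local rules, and any defect loses more than can be gained by breaking the rules afterwards. This principle of forcing a computation also appears, for hypergraph densities, in~\cite{LL}.

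\subsubsection{Construction}
Let $\sigma$ and $\tau$ be perfect matchings on a set $X$ whose union is a cycle of length $2n$, where $n\geq4$. Viewed as involutions, they generate a dihedral group that acts regularly on $X$. So $\pi_j=\sigma(\tau\sigma)^j$, for $0\le j<n$, are pairwise edge-disjoint perfect matchings, with $\pi_0=\sigma$ and $\pi_{n-1}=\tau$.

A \textbf{stage} is a sequence of layers, each a copy of $X$, in which copies of the same element in consecutive layers are joined by \textbf{vertical} edges. It consists of \textbf{rounds} $j=1,\dots,n-2$, followed by one \textbf{branching layer}. Round $j$ has twelve layers. Their \textbf{horizontal} edges form the matching $\sigma$ in the first three, $\tau$ in the next four and $\pi_j$ in the last five. The branching layer has no horizontal edges.

The next stage uses the set $X'=X\times\{\sigma,\tau\}$, with
$$ \sigma'(x,\gamma)=(\gamma x,\gamma),\qquad \tau'(x,\sigma)=(x,\tau). $$
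These matchings form a cycle of length $4n$. The vertex $x$ of the branching layer is joined by vertical edges to $(x,\sigma)$ and $(x,\tau)$ in the first layer of the next stage.

Begin stage $0$ with $n=4$, and continue forever. Add a root $o$, joined to the eight vertices of the first layer and to $q$ new leaves, where $q$ is a large constant. This is the graph $\Gamma$. Stage $k$ has $48\cdot2^k-24$ layers before its branching layer.

We picture the root at the top. Every vertex of a layer has degree $3$, one \textbf{parent} above it, and at most one horizontal neighbor, its \textbf{partner}. Its \textbf{phase} is the position of its layer in the round, or the symbol ``branching''.

For an absolute constant $r$ to be chosen below, let $\CC$ be the class of graphs $G$ such that
\begin{itemize}
\item $G$ has at most one vertex of degree greater than $3$, and
\item every connected subgraph of $G$ of radius at most $r$ embeds in $\Gamma$.
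\end{itemize}
An embedding here is an injective homomorphism. The degrees in $\CC$ are at most $q+8$, so finitely many forbidden subgraphs express both conditions. Thus $\CC$ is local, and it contains every finite subgraph of $\Gamma$.

In a connected graph $G$ with a root, the \textbf{depth} of a vertex is its distance from the root. The \textbf{level} of an edge is the sum of the depths of its ends. Let $G_s$ consist of the root and the edges of level at most $s$, with their ends.

\subsubsection{Each level determines the next}
\begin{lemma}\label{lem:det}
If $r$ is a sufficiently large absolute constant, the following holds. Let $G\in\CC$ be connected and rooted at a vertex $o$ of degree greater than $3$. If $G_s\cong\Gamma_s$ as rooted graphs, then $G_{s+1}$ has a depth-preserving embedding in $\Gamma_{s+1}$.
\end{lemma}

\begin{proof}
We need two facts about $\Gamma$.

First, the orientation can be recognized locally. The vertical edges and the edges at $o$ form a tree, and the horizontal edges form a matching. So a $4$-cycle consists of two horizontal edges in consecutive layers that carry the same matching, and two vertical edges. The $4$-cycles therefore make up disjoint ladders with $3$, $4$ or $5$ rungs. These lengths follow one another downwards in this cyclic order, and the branching vertices are the vertices of layers that lie in no ladder. Hence there is an absolute constant $r_0$ such that a ball of radius $r_0$ that avoids $o$ determines, as an unlabeled graph, the phase, parent and partner of its center.

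Second, after the first round of stage $0$, each layer is produced from the layers above it by the following rules.
\begin{itemize}
\item The phase advances by one, with phase $1$ following a branching layer. After phase $12$ of round $j$, the next layer is branching if $\pi_j\tau\sigma=\tau$, and has phase $1$ otherwise. This equality can be tested at any one element of $X$.
\item The matching is repeated along each ladder. In round $j\ge2$, the matchings $\sigma$ and $\tau$ are copied from the previous round, and $\pi_j=\pi_{j-1}\tau\sigma$.
\item In round $1$, the new matching $\tau'$ pairs the descendants of a common branching vertex, and $\pi_1=\sigma'\tau'\sigma'$.
\item In the first layer of a stage, one child of $x$ is matched to a child of $\sigma x$, and the other to a child of $\tau x$.
\end{itemize}
Which rule applies, and its outcome, are read from walks of bounded length through the layers above. Only in the last rule is there a choice.

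Let $\phi$ embed a large ball of $\Gamma_s$, not containing $o$, in $\Gamma$. Say that $\phi$ \textbf{respects} $u$ if it preserves the phase and parent of $u$ and sends the horizontal edge at $u$, if $\Gamma_s$ has one, to a horizontal edge. We claim that $\phi$ respects every vertex farther than some absolute constant from the boundary sphere of the ball.

A vertex whose ball of radius $6$ in $\Gamma$ lies in the domain cannot map to $o$. Indeed, it lies in a $4$-cycle or is adjacent to a ladder with $5$ rungs, and neither is true of $o$. All other vertices of $\Gamma$ have degree at most $3$. So if $u$ is more than $r_0+7$ layers above the bottom of $\Gamma_s$, then $\phi$ is an isomorphism between the balls of radius $r_0$ about $u$ and $\phi(u)$, and it respects $u$.

We treat the remaining layers one at a time, losing a bounded amount of radius at each. Suppose that $\phi$ respects the nearby vertices above $u$, and let $x$ be the parent of $u$. The edges from $x$ to its parent and partner map to edges of the same kinds, so $\phi(u)$ is a child of $\phi(x)$. The first rule shows that the phase of $u$ is preserved. A horizontal edge $uu'$ cannot map to a vertical edge, because the parents of $\phi(u)$ and $\phi(u')$ are the images of the parents of $u$ and $u'$, and $\phi$ is injective. This proves the claim.

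Choose $r$ so large that the claim applies to all vertices and walks used below. If $s<2r$, embed the ball of radius $r$ about $o$ in $\Gamma$. The embedding fixes the root and cannot increase depths. By counting, it maps $G_s$ onto $\Gamma_s$, so it maps the edges of level $s+1$ to edges of level $s+1$. Now let $s\ge2r$, and identify $G_s$ with $\Gamma_s$.

Suppose that $s=2t$. Let $w$ have depth $t+1$ in $G$, and embed the ball of radius $r$ about $w$ by $\phi$. For each neighbor $u$ of $w$ at depth $t$, the map $\phi$ respects $u$, so $\phi(w)$ is a child of $\phi(u)$. Hence $w$ has only one such neighbor. By the degree bound, $u$ has no more children in $G$ than in $\Gamma$. This gives the required embedding.

Suppose that $s=2t-1$. Let $uu'$ be an edge of $G$ inside layer $t$, and embed the ball of radius $r$ about $u$ by $\phi$. As $\phi$ preserves the parents of $u$ and $u'$, the edge $\phi(u)\phi(u')$ is horizontal. So layer $t$ is not branching, and the edges of $G$ inside it form a matching. If the layer is not the first of a stage, the rules show that $\phi$ sends the partner of $u$ in $\Gamma$ to the partner of $\phi(u)$. By injectivity, $u'$ is that partner.

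If the layer is the first of a stage, the last rule shows that each edge inside it joins a child of some $x$ to a child of $\gamma x$, with $\gamma\in\{\sigma,\tau\}$. It also shows that the two children of $x$ cannot use the same $\gamma$. Name each matched child of $x$ by $(x,\gamma)$ accordingly, and give the unmatched children the remaining names. All the edges then belong to $\sigma'$.
\end{proof}

\subsubsection{The tower is extremal}
Put $\lambda=\lim_s\lambda(\Gamma_s)\ge\sqrt q$.

\begin{lemma}\label{lem:ext}
If $q$ is large, then $\lambda(\CC)=\lambda$. Moreover, $\Gamma$ has a positive summable eigenvector with eigenvalue $\lambda$, which takes a constant value $\psi_j$ on layer $j$. With $\psi_0$ its value at $o$, we have $\psi_j/\psi_{j-1}\le3/\lambda$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Let $G\in\CC$ be connected, with $\theta=\lambda(G)\ge\sqrt q$. Root it at its unique vertex $o$ of degree greater than $3$. At most eight neighbors of $o$ have degree greater than $1$, since the ball about $o$ embeds in $\Gamma$.

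Let $x$ be the Perron vector of $G$, with $x_o=1$, and let $M_j$ be its maximum at depth $j$. For $j\ge1$ we have $\theta M_j\le3\max\{M_{j-1},M_j,M_{j+1}\}$. Induction from the greatest depth gives
\begin{equation}\label{eq:decay}
M_j\le(3/\theta)M_{j-1}.
\end{equation}

Suppose that $G_s\cong\Gamma_s$ but $G_{s+1}\not\cong\Gamma_{s+1}$. By Lemma~\ref{lem:det}, we may regard $G_{s+1}$ as a subgraph of $\Gamma_{s+1}$ that lacks an edge $e$ of level $s+1$. Put $t=\lfloor(s+1)/2\rfloor$. We claim that there is $m>0$ with
\begin{equation}\label{eq:harnack}
x_v\ge m\ \text{ at depth }t,\qquad M_j\le9m(3/\theta)^{j-t}\ \text{ for }j\ge t .
\end{equation}
For $t\le2$, take $m=\theta^{-t}$. For $t\ge3$, let $\omega_j$ be the difference between the largest and smallest values of $x$ on layer $j$, with $\omega_0=0$. For $1\le j<t$, all vertices of layer $j$ have the same number of neighbors in each layer. Hence $\theta\omega_j\le3\max\{\omega_{j-1},\omega_j,\omega_{j+1}\}$, and induction from $j=1$ gives $\omega_j\le(3/\theta)\omega_{j+1}$. Thus $\omega_{t-1}\le9M_{t-1}/\theta^2$, and $x\ge M_{t-1}/2$ on layer $t-1$. Now $m=M_{t-1}/(2\theta)$ satisfies~\eqref{eq:harnack}.

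Add $e$ to $G$, with a new lower end if $s+1$ is odd. Then delete all edges of level greater than $s+1$ that have an end within distance $2r$ of $e$. The number of deleted edges is bounded independently of $q$. The resulting graph $G'$ is in $\CC$. Indeed, each connected subgraph of radius at most $r$ either avoids $e$ or lies in $G_{s+1}+e\subseteq\Gamma$, and the ends of $e$ have no greater degree than in $\Gamma$.

Consider the form $x^T(A-\theta I)x$, which is zero for $G$. If $s+1=2t$, adding $e$ increases it by at least $2m^2$. If $s+1=2t+1$, let $u$ be the upper end of $e$ and give the new vertex weight $x_u/\theta$. The increase is then $x_u^2/\theta\ge m^2/\theta$. In both cases the gain is at least $m^2\theta^{2t-s-1}$. By~\eqref{eq:harnack}, the deletions lose only $O(m^2\theta^{2t-s-2})$, with an absolute implied constant. So $\lambda(G')>\theta$ when $q$ is large. This eigenvalue belongs to the component of $o$, and $G'_{s+1}=G_{s+1}+e$.

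Starting with $s=0$ and repeating this operation, we obtain for every $s$ a connected graph in $\CC$ that agrees with $\Gamma$ up to level $s$ and has spectral radius at least $\theta$. It has at most $8\cdot2^{j-1}$ vertices at each depth $j\ge2$. By~\eqref{eq:decay}, the edges of level greater than $s$ contribute $o(1)$ to the Rayleigh quotient of its Perron vector as $s\to\infty$. Thus $\theta\le\lambda(\Gamma_s)+o(1)$, and $\lambda(\CC)=\lambda$.

Finally, the Perron vectors of the graphs $\Gamma_s$ are constant on layers and satisfy~\eqref{eq:decay}. A pointwise limit of a subsequence is an eigenvector of $\Gamma$. It is positive because $\Gamma$ is connected, and summable by~\eqref{eq:decay}.
\end{proof}

In particular, $\CC$ is concentrated.

\subsubsection{Transcendence}
Suppose that $\lambda$ is algebraic. Put $\rho_j=\psi_j/\psi_{j-1}$. The eigenvalue equations give $\rho_1=(\lambda-q/\lambda)/8$ and
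$$ \rho_j=\frac1{\lambda-1-\rho_{j+1}}\qquad\text{or}\qquad\rho_j=\frac1{\lambda-2\rho_{j+1}}, $$
where the second formula applies when layer $j$ is branching. So every $\rho_j$ is algebraic.

Let $z\in(0,1)$ satisfy $z+1/z=\lambda-1$. Put $\Lambda(\rho)=(\rho-z)/(z^{-1}-\rho)$ and $\xi_j=\Lambda(\rho_j)$. Then $|\xi_j|\le1$, and the two recurrences become
$$ \xi_j=z^2\xi_{j+1}\qquad\text{and}\qquad\xi_j=\Phi(\xi_{j+1}), $$
where $\Phi$ is a M\"obius transformation over $\mathbb Q(z)$. Its value $\Phi(0)=\Lambda(1/(\lambda-2z))$ is finite and nonzero, because $\lambda-2z$ is neither $z$ nor $1/z$.

Let $u_k$ be the value of $\xi_j$ at the first layer of stage $k$. Put $w_k=z^{96\cdot2^k}$ and $\Psi=z^{-48}\Phi$. From the length of stage $k$,
$$ u_k=w_k\Psi(u_{k+1}),\qquad w_{k+1}=w_k^2,\qquad u_k\to0 . $$

Choose $\delta>0$ and $B\ge1$ such that $|\Psi|,|\Psi'|\le B$ on the closed disk of radius $\delta$. The map $f(w)\mapsto w\Psi(f(w^2))$ is a contraction on the holomorphic functions bounded by $\delta$ on the disk $|w|<\min\{\delta,1/2\}/B$. Its fixed point satisfies
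\begin{equation}\label{eq:mahler}
f(w)=w\,\Psi(f(w^2)).
\end{equation}
We have $f(0)=0$ and $f'(0)=\Psi(0)\ne0$, and~\eqref{eq:mahler} determines the Taylor coefficients recursively in $\mathbb Q(z)$. For large $k$,
$$ |u_k-f(w_k)|\le\tfrac12|u_{k+1}-f(w_{k+1})| . $$
These differences are bounded, so $u_k=f(w_k)$ for all large $k$.

The function $f$ is not rational. If it had degree $d\ge1$, then $f(w)/w$ would have degree at most $d$, since $f(0)=0$, while $\Psi(f(w^2))$ would have degree $2d$. Writing~\eqref{eq:mahler} as $f(w^2)=\Psi^{-1}(f(w)/w)$ puts it in the form of Theorem~\ref{thm:mahler}, with $a_0b_1-a_1b_0$ a nonzero constant multiple of $w$. Hence $f(w_k)$ is transcendental for large $k$. But $u_k$ is algebraic. This contradiction proves Theorem~\ref{thm:tower}, and with it Theorem~\ref{thm:main}. \qed

\subsection{Caterpillars: proof of Theorem~\ref{thm:interval}}
Here we use a greedy construction of the kind introduced by Shearer~\cite{Sh}. Fix $\mu\in[7,\sqrt{50}]$ and put $\lambda=\mu-1$. Let $\Gamma$ be an infinite path $v_0v_1\dots$ with $n_j$ leaves attached to $v_j$. We choose the integers $n_j\ge0$ in turn so that the numbers
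$$ \rho_1=\lambda-\frac{n_0}\lambda,\qquad \rho_{j+1}=\lambda-\frac1{\rho_j}-\frac{n_j}\lambda $$
lie in $[2/\lambda,3/\lambda)$. This is possible because $1/\rho_j\le\lambda/2$, and it gives $n_j\le\lambda^2$.

Put $\psi(v_j)=\rho_1\cdots\rho_j$, and give the leaves at $v_j$ weight $\psi(v_j)/\lambda$. Then $\psi$ is positive and $A_\Gamma\psi=\lambda\psi$, so every finite subgraph of $\Gamma$ has spectral radius at most $\lambda$. Also, $\|\psi\|_2\ge1$ and $\|\psi\|_1\le2\mu$. Hence $\kappa(\lambda+2)\mu^2\ge2$, and~\eqref{eq:window} holds with $a=1$ and $b=49$.

Given $k\ge1$, let $\HH$ consist of the graphs that map to the $\oplus$-sum of $k$ copies of $K(0,49)\oplus B(G)$, for some finite $G\subseteq\Gamma$. This property is hereditary. Each of these CRGs lies in $\K(\HH)$ and has $g_K(p_0)\ge d$, where $d=(1-p_0)/(k(\mu+49))$.

A map from $[n]$ to such a CRG requires some pairs to be edges and some to be nonedges. Since $\Gamma$ has bounded degree, there are only $n^{O(n)}$ such sets of requirements. For each of them, the expected number violated by $G(n,p_0)$ is at least $dn^2/2-O(n)$. Hoeffding's inequality and a union bound show that, with high probability, $\dist(G(n,p_0),\HH)\ge d\binom n2-o(n^2)$. So $\ed_\HH(p_0)\ge d$, and Lemma~\ref{lem:corner} gives
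$$ \frac1{d^*(\HH)}=k\left(\mu+50+\frac{49}\mu\right). $$
As $\mu$ varies, the expression in parentheses takes every value in $[64,64.0007]$. Every $x\ge10^7$ is obtained in this way with $k=\lfloor x/64\rfloor$. \qed

\section{Conclusions}
\subsection{Observations on $p^*$ and $d^*$}
Corollary~\ref{cor:finite} is consistent with the theorem of Marchant and Thomason. For the graphs in Theorem~\ref{thm:main}, the infimum at $p^*$ is attained by the all-gray CRG $K(a,b)$. However, $g_{K(a,b)}$ is still increasing at $p^*$. To show that the edit distance function turns down there, one needs CRGs of unbounded order, and these are supplied by the finite pieces of the tower.

Theorem~\ref{thm:transfer} also gives algebraic examples. Let $\Gamma$ be a finite connected graph with an edge. The graphs whose components are subgraphs of $\Gamma$ form a concentrated local class, so $1/(\lambda(\Gamma)+2)$ equals $p^*(\forb(H))$ for some $H$. Taking $\Gamma$ to be a path shows that $p^*$ and $d^*$ can be algebraic of arbitrarily large degree.

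\subsection{Open questions}
\begin{itemize}
\item Our graphs $H$ are very large. What is the least order of a graph with transcendental $d^*(\forb(H))$? Is the value algebraic whenever $H$ is bipartite?
\item Which real numbers have the form $d^*(\forb(H))$?
\item What is the supremum of the numbers $c$ for which every real in $(0,c]$ is the maximum edit distance from a hereditary property?
\end{itemize}

\end{document}
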